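# Möbius approximation of low-smoothness renormalizations: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Begmatov, Cunha and Dzhalilov state that the Rauzy–Veech renormalizations of a genus one generalized interval exchange map, with bounded combinatorics and $f''\in L^p$, approach Möbius maps at an explicit square-summable rate. They state this both in $C^1$ and for second derivatives in $L^1$. We give a short proof of the $C^1$ estimate, with the same hypotheses and the same rate. The same argument gives convergence of the second derivatives, even in $L^p$, with one additional error term. The second-derivative estimate as originally stated is false: we construct $C^2$ circle diffeomorphisms with golden mean rotation number for which this convergence is arbitrarily slow.

## 1. Setting and results

### The class of maps

Let $I=[0,1)$ be partitioned into $d\ge2$ half-open intervals $I_\alpha$. Let $f:I\to I$ be a bijection that is an increasing homeomorphism on each $I_\alpha$, with irreducible permutation.

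A step of Rauzy–Veech induction compares the rightmost interval $I_\alpha$ with the rightmost image $f(I_\beta)$, removes the shorter one, and takes the first return map to what remains. The letter of the longer interval is the *winner* and the other is the *loser*.

Following [BCD], write $f\in\mathbb B^{KO}$ if the following hold.

1. Each branch extends to a $C^1$ diffeomorphism on $\overline{I_\alpha}$, with $f'$ absolutely continuous and $f''\in L^p$ for some $p>1$.
2. The map has no connection: no $f^m$, $m\ge1$, sends a left endpoint of an $I_\alpha$ to a nonzero such endpoint. Hence the induction never stops.
3. The map has genus one, meaning that it has at most two discontinuities.
4. The combinatorics is $k$-bounded. That is, for every $n$ and all letters $\beta,\gamma$ there is a run of consecutive steps in $(n-k,n+k)$ whose first winner is $\beta$, whose last loser is $\gamma$, and in which the loser of each step wins the next.

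Decreasing $p$ if necessary, we assume $1<p\le2$. This does not increase any $L^p$ norm.

After $n$ steps we have the first return map $f_n$ to an interval $I^n=\bigsqcup_\alpha I^n_\alpha$, with $f_n=f^{q^n_\alpha}$ on $I^n_\alpha$. The intervals $f^i(I^n_\alpha)$, $0\le i<q^n_\alpha$, are the *floors* of a *tower* of level $n$. The floors of all $d$ towers form a partition $\xi_n$ of $I$.

For $m\ge n$, a tower of level $m$ runs through a succession of towers of level $n$, each from bottom to top. In particular $\xi_m$ refines $\xi_n$.

Write $N\phi=\phi''/\phi'$, and put
$$g=Nf,\qquad V=\|g\|_1,\qquad M_t(z)=\frac{z}{z+e^{t/2}(1-z)}.$$
Let $H=H_{n,\alpha}$ be the branch $f_n|_{I^n_\alpha}$, with domain and range rescaled affinely to $[0,1]$. Its Möbius approximant is
$$F=F_{n,\alpha}=M_s,\qquad s=s_{n,\alpha}=\int_0^1NH=\sum_{i<q^n_\alpha}\int_{f^i(I^n_\alpha)}g.$$
These are the maps called $z_{q_n}$ and $F_n$ in [BCD, §7], where $m_n=e^{-s/2}$.

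Finally, let $\Phi_n$ be the function equal on each atom of $\xi_n$ to the mean of $g$ over that atom, and let $h_n=\Phi_n-\Phi_{n-1}$. Constants $C,c>0$, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $f$ and $p$.

### Previous results

For piecewise $C^{2+\nu}$ maps, exponential convergence to Möbius maps is due to Khanin and Vul [KV] for one break, and to Cunha and Smania [CS] in the present combinatorial setting. Other treatments of Möbius approximation, including those based on the cross-ratio method of [KT], appear in [GK, P] and also assume at least $C^{2+\nu}$ smoothness. For one break, Zygmund conditions are treated in [ANA], and the condition $f''\in L^p$ of Katznelson and Ornstein [KO] is treated in [BDM].

For $\mathbb B^{KO}$, the only proof I know is that of [BCD]. Its main theorem, Theorem 3.1, asserts that
$$\|H-F\|_{C^1}\le\delta_n,\qquad \|H''-F''\|_1\le\delta_n,\tag{1}$$
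where $\delta_n=O\big(\lambda^n+\sum_{m\ge n}\lambda^{m-n}\|h_m\|_p\big)$ is square summable and $0<\lambda<1$. The theorem is restated in [BC].

### What is new

**Theorem 1.** *Let $f\in\mathbb B^{KO}$. There is $\lambda\in(0,1)$ such that the sequence*
$$\varepsilon_n=\lambda^n+\sum_{m>n}\lambda^{m-n}\|h_m\|_p$$
*belongs to $\ell^2$ and, for all $n$ and $\alpha$,*
$$\|H-F\|_{C^1}\le C\varepsilon_n,\tag{2}$$
$$\|H''-F''\|_r\le C\big(\varepsilon_n+\|g-\Phi_n\|_r\big)\qquad(1\le r\le\infty).\tag{3}$$
*The right side of (3) tends to zero for $1\le r\le p$.*

Estimate (2) is the first half of (1) at full strength. Estimate (3) gives the convergence asserted by the second half, in a stronger norm, but not its rate. **That rate cannot be proved, because it is false.**

**Theorem 2.** *Let $n_j$ be positive integers with $n_{j+1}\ge6n_j$. There is a $C^2$ circle diffeomorphism $f\in\mathbb B^{KO}$, with $\int g=0$, such that for all large $j$ and all $\alpha$,*
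$$\|H_{n,\alpha}''-F_{n,\alpha}''\|_1\ge c\,2^{-j}\quad\text{and}\quad\|H_{n,\alpha}''\|_1\ge c\,2^{-j}\qquad(n_j\le n\le2n_j).$$

Since $\sum_j n_j4^{-j}=\infty$, neither sequence of norms is in $\ell^2$. Since $n_j$ may grow as fast as we like, no prescribed rate holds throughout $\mathbb B^{KO}$, even with a constant depending on $f$.

We also recover the $C^1$ statement for zero mean nonlinearity, [BCD, Theorem 3.2].

**Corollary 3.** *Let $f\in\mathbb B^{KO}$ and $\int g=0$. There is $\kappa\in(0,1)$ such that (2) and (3) hold with $F$ replaced by the identity and $\varepsilon_n$ replaced by the $\ell^2$ sequence $\hat\varepsilon_n=\sum_{j=0}^n\kappa^{n-j}\varepsilon_j$.*

This sequence differs from the one named in [BCD, Remark 3.3], and no term $\lambda^{\sqrt n}$ is needed. The second-derivative rate in [BCD, Theorem 3.2] also fails, by Theorem 2.

The simplification comes from the identity $\partial_tNM_t=M_t'$. It shows that the chain rule for $NH$ is a perturbed Euler scheme for the Möbius family, so one application of Gronwall's inequality controls both derivatives. This replaces the four weighted sums of [BCD, §5], the four estimates for $\tau_n$ in [BCD, §6], and the differentiations in [BCD, Lemma 7.1].

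The use of the martingale $\Phi_n$ is due to [KO]. The estimate on boundary atoms in Step 3 below is also an ingredient of [BCD, Proposition 5.1].

## 2. Proof of Theorem 1

We use two standard facts, versions of which [BCD] takes from [CS] and [KO]. Both are proved from scratch in Section 3.

**Lemma A.** *There is $\theta\in(0,1)$ such that $|\Delta'|\le C\theta^{m-n}|\Delta|$ whenever $m\ge n$, $\Delta'\in\xi_m$, $\Delta\in\xi_n$ and $\Delta'\subset\Delta$.*

**Lemma B.** $\sum_{m\ge1}\|h_m\|_p^2<\infty$.

Put $\lambda=\theta^{1-1/p}$. Convolution with a geometric sequence preserves $\ell^2$, so $(\varepsilon_n)\in\ell^2$ by Lemma B. By Lemma A the atoms of $\xi_n$ have length at most $C\theta^n$, so $\Phi_n\to g$ in $L^p$.

Fix $n$ and $\alpha$, and write $q=q^n_\alpha$ and $J_i=f^i(I^n_\alpha)$. For $0\le i\le q$, let $\phi_i:[0,1]\to\overline{J_i}$ be $f^i$ composed with the affine parametrization of $J_0$. Let $H_i$ be $\phi_i$ with its range rescaled to $[0,1]$. Thus $\phi_i'=|J_i|H_i'$ and $H_q=H$. Set
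$$c_i=\int_{J_i}g,\qquad t_j=\sum_{i<j}c_i,\qquad W_j=\sum_{i<j}\big((g-\Phi_n)\circ\phi_i\big)\,\phi_i'.$$
The floors are disjoint, so $\sum_{i<q}|c_i|\le V$. Also $M_{t_q}=F$.

**Step 1: a comparison identity.** On $J_i$ we have $\Phi_n=c_i/|J_i|$. The chain rule therefore gives, almost everywhere,
$$NH_j=\sum_{i<j}(g\circ\phi_i)\,\phi_i'=W_j+\sum_{i<j}c_iH_i'.\tag{4}$$
The first equality shows that $\|NH_j\|_1\le V$. Since $H_j'$ has mean one, we get the usual distortion bound
$$e^{-V}\le H_j'\le e^V.\tag{5}$$

For the Möbius family, direct differentiation gives
$$M_t'=\frac{e^{t/2}}{(z+e^{t/2}(1-z))^2},\qquad NM_t=\frac{2(e^{t/2}-1)}{z+e^{t/2}(1-z)},\qquad \partial_tNM_t=M_t'.\tag{6}$$
Taylor's formula on $|t|\le V$ yields $NM_{t_{i+1}}-NM_{t_i}=c_iM_{t_i}'+O(c_i^2)$, uniformly in $z$. Sum over $i<j$ and subtract from (4):
$$NH_j-NM_{t_j}=W_j+\sum_{i<j}c_i\,(H_i'-M_{t_i}')+O(\sigma),\qquad \sigma=\sum_{i<q}c_i^2.\tag{7}$$

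**Step 2: Gronwall's inequality.** Put
$$u_j=\|H_j'-M_{t_j}'\|_\infty,\qquad \mu=\max_{j\le q}\ \max_{0\le z\le1}\Big|\int_0^zW_j\Big|.$$
The functions $H_j'$ and $M_{t_j}'$ both have mean one, so they agree at some point. Integrating (7) from that point bounds $|\log H_j'-\log M_{t_j}'|$. Both derivatives are at most $e^V$, so
$$u_j\le C(\mu+\sigma)+C\sum_{i<j}|c_i|\,u_i.$$
By induction on $j$,
$$u_j\le C(\mu+\sigma)\prod_{i<j}(1+C|c_i|)\le Ce^{CV}(\mu+\sigma).\tag{8}$$

**Step 3: the size of $\sigma$ and $\mu$.** Hölder's inequality gives $|c_i|\le\|g\|_p|J_i|^{1-1/p}\le C\lambda^n$. Hence $\sigma\le V\max_i|c_i|\le C\lambda^n$.

To bound $\mu$, fix $j$ and $z$, and let $E=\bigcup_{i<j}\phi_i([0,z))$. Then
$$\int_0^zW_j=\int_E(g-\Phi_n)=\sum_{m>n}\int_Eh_m.$$
The function $h_m$ has integral zero on every atom of $\xi_{m-1}$. So only those atoms that meet both $E$ and its complement contribute, and there is at most one in each $J_i$. By Lemma A their total length is at most $C\theta^{m-n}\sum_{i<q}|J_i|\le C\theta^{m-n}$. Hölder's inequality now gives
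$$\Big|\int_Eh_m\Big|\le C\lambda^{m-n}\|h_m\|_p.$$
Thus $\mu+\sigma\le C\varepsilon_n$, and (8) gives $u_j\le C\varepsilon_n$ for all $j\le q$. Since $H(0)=F(0)$, the case $j=q$ proves (2).

**Step 4: second derivatives.** Inserting $u_i\le C\varepsilon_n$ in (7) gives $NH-NF=W_q+O(\varepsilon_n)$. Therefore
$$H''-F''=H'\,(NH-NF)+(H'-F')\,NF=H'\,W_q+O(\varepsilon_n)\tag{9}$$
in $L^\infty$.

By (5), $\sum_{i<q}\phi_i'\le e^V$. For $r<\infty$, Jensen's inequality gives
$$|W_q|^r\le e^{V(r-1)}\sum_{i<q}\big(|g-\Phi_n|^r\circ\phi_i\big)\,\phi_i'.$$
Integrating, and using that the floors are disjoint, we get $\|W_q\|_r\le e^V\|g-\Phi_n\|_r$. For $r=\infty$ this bound is immediate. Together with (5) and (9), it proves (3). ∎

## 3. Proofs of the two standard facts

### Proof of Lemma A

**Combinatorics.** Let $B_j$ be the identity matrix with an extra $1$ in position (loser, winner) of step $j$. By the definition of the induction, the tower of level $m$ with letter $\gamma$ has $(B_{m-1}\cdots B_n)_{\gamma\beta}$ floors in $I^n_\beta$. The row sums of this product are at most $2^{m-n}$.

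Put $K=2k$. Condition 4, applied at time $n+k$, shows that every entry is positive when $m=n+K$. Thus:

> **(P)** Each tower of level $n+K$ has at least one floor in each $I^n_\beta$, and at most $2^K$ floors in $I^n$.

In particular, $\max_\beta q^n_\beta\le q^{n+K}_\gamma\le2^K\max_\beta q^n_\beta$. So any two heights of the same level differ by a factor of at most $2^K$.

**A Denjoy inequality: $f_n'\asymp1$.** We first realize $f$ as a first return map of a circle homeomorphism $T$.

If $f$ has one discontinuity, identify the endpoints of $I$ and take $T=f$. Otherwise $f$ has three maximal intervals of continuity $X<Y<Z$, and irreducibility forces $f(Z)<f(Y)<f(X)$. Append a copy $Y^*$ of $Y$ to the right of $I$ and close up to a circle. Let $T=f$ on $X\cup Z$, let $T$ translate $Y$ onto $Y^*$, and define $T$ on $Y^*$ by $T^2|_Y=f|_Y$. This map preserves cyclic order, so it is a homeomorphism.

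In both cases $\log DT$ has bounded variation, where $D$ denotes the right derivative. The least and greatest return times $t_-,t_+$ of $T$ to $I^n$ satisfy $t_+\le2^{K+1}t_-$.

Any $t_-$ consecutive arcs $T^j(I^n)$ are disjoint. Hence the arcs with $0\le j<2t_+$ cover each point at most $2^{K+2}$ times. Summing the variation of $\log DT$ over them gives
$$DT^j(x)\asymp DT^j(y)\qquad(x,y\in I^n,\ 0\le j\le2t_+).$$
Let $x\in I^n$ have return time $t$. Every point of the circle has the form $T^jy$ with $y\in I^n$ and $0\le j<t_+$. Since $T^tx\in I^n$,
$$DT^t(T^jy)=\frac{DT^{t+j}(y)}{DT^j(y)}\asymp\frac{DT^{t+j}(x)}{DT^j(T^tx)}=DT^t(x)=f_n'(x).$$
The mean of $DT^t$ over the circle is one, so $f_n'(x)\asymp1$.

**Contraction.** Let $\Delta'\in\xi_{n+2K}$ lie in $\Delta=f^i(I^n_\beta)\in\xi_n$. Write $\Delta'=f^i(\Delta_1)$, where $\Delta_1\subset I^n_\beta$ is a floor of level $n+2K$.

Applying (P) twice, the tower of $\Delta_1$ has at least $d\ge2$ floors in $I^n_\beta$ and at most $4^K$ floors in $I^n$. The latter are successive images under $f_n$, so their lengths are comparable. Hence there is another floor $\Delta_2\subset I^n_\beta$ with $|\Delta_2|\ge c|\Delta_1|$.

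By (5), which used only the chain rule, $|f^i(\Delta_2)|\ge c|\Delta'|$. Therefore $|\Delta'|\le|\Delta|/(1+c)$. Iterating proves the lemma. ∎

### Proof of Lemma B

For $1<p\le2$ and real $a,b$, Taylor's formula with integral remainder gives
$$|b|^p-|a|^p-p\,\mathrm{sgn}(a)|a|^{p-1}(b-a)\ \ge\ \tfrac{p(p-1)}2\,(b-a)^2(|a|+|b|)^{p-2},$$
where the right side is read as $0$ if $a=b=0$.

Take $a=\Phi_{m-1}$ and $b=\Phi_m$, and integrate. The linear term vanishes, because on each atom of $\xi_{m-1}$ the function $\Phi_{m-1}$ is constant and $h_m$ has mean zero. Put $w=|\Phi_{m-1}|+|\Phi_m|$, so that $\|w\|_p\le2\|g\|_p$. By Hölder's inequality,
$$\|h_m\|_p^2\le\|w\|_p^{2-p}\int h_m^2w^{p-2}\le C\big(\|\Phi_m\|_p^p-\|\Phi_{m-1}\|_p^p\big).$$
The sum over $m$ telescopes, and $\|\Phi_m\|_p\le\|g\|_p$. ∎

This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

Formula (9) shows what to look for. The primitive of $W_q$ is $O(\varepsilon_n)$, but $W_q$ itself may be much larger if it oscillates quickly. We arrange this with a lacunary series, a classical source of examples for circle maps (see [H]).

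**The rotation.** Let $\rho=(\sqrt5-1)/2$, and regard $R(x)=x+\rho\bmod1$ as an exchange of two intervals. It has no connection. Since $\rho^n=\rho^{n+1}+\rho^{n+2}$, its intervals of level $n$ have lengths $\rho^{n+1}$ and $\rho^{n+2}$. The two letters win alternately, so the combinatorics is bounded and the heights are consecutive Fibonacci numbers.

The return map translates each interval by the length of the other. Write $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$. A tower of level $n$ with base $J$ and height $q$ then satisfies
$$|J|\asymp\langle q\rho\rangle\asymp 1/q\asymp\rho^n.\tag{10}$$

**The map.** Let $\nu_l$ be the larger height at level $3n_l$. Then $\nu_{l+1}\ge2\nu_l$, and $\langle\nu_l\rho\rangle\asymp1/\nu_l\asymp\rho^{3n_l}$. Define
$$\psi(x)=\sum_{l\ge1}2^{-l}\cos(2\pi\nu_lx),\qquad \chi(x)=\frac{\int_0^xe^\psi}{\int_0^1e^\psi},\qquad f=\chi\circ R\circ\chi^{-1}.$$
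The map $\chi$ is a $C^1$ circle diffeomorphism fixing $0$. So $f$ has the same combinatorics as $R$, and its towers are the $\chi$-images of those of $R$.

For every integer $q\ge1$, put
$$v_q(x)=\log (f^q)'(\chi(x))=\psi(x+q\rho)-\psi(x).$$
Termwise differentiation gives
$$v_q'(x)=\mathrm{Re}\sum_lb_le^{2\pi i\nu_lx},\qquad b_l=2\pi i\,\nu_l\,2^{-l}\big(e^{2\pi iq\nu_l\rho}-1\big).$$
This is justified because
$$|b_l|\asymp2^{-l}\nu_l\langle q\nu_l\rho\rangle\le2^{-l}\nu_l\,q\,\langle\nu_l\rho\rangle\asymp2^{-l}q.\tag{11}$$
In particular $\log f'=v_1\circ\chi^{-1}$ is $C^1$ on the circle. Hence $f$ is a $C^2$ diffeomorphism, $f\in\mathbb B^{KO}$, and $\int g=0$.

Now let $j$ be large and $n_j\le n\le2n_j$. Take a tower of $R$ of level $n$, with base $J$ and height $q$, and let $H,F,s$ correspond to $\chi(J)$. By (10),
$$q/\nu_l\le C\rho^{n_j}\quad(l\ge j),\qquad \nu_l/q\le C\rho^{n_j/2}\quad(l<j).\tag{12}$$

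**$F''$ is small.** For every $l$,
$$\langle q\nu_l\rho\rangle\le\min\big(q\langle\nu_l\rho\rangle,\ \nu_l\langle q\rho\rangle\big)\le C\rho^{n_j/2}.$$
Thus $\|v_q\|_\infty\le C\rho^{n_j/2}$. The number $s$ is the increment of $v_q$ across $J$, so
$$\|F''\|_1\le C|s|\le C\rho^{n_j/2}.\tag{13}$$

**$H''$ is not small.** By (12), $q\langle\nu_j\rho\rangle\le1/2$. The inequality in (11) is therefore an equality for $l=j$, and $|b_j|\asymp2^{-j}q$.

Every frequency $\pm\nu_l$ other than $\nu_j$ is at distance at least $\nu_j/2$ from $\nu_j$. Since total variation is unchanged by reparametrization,
$$\|NH\|_1=\int_J|v_q'|\ \ge\ \Big|\int_Jv_q'(x)\,e^{-2\pi i\nu_jx}\,dx\Big|\ \ge\ \frac{|b_j|\,|J|}2-\frac C{\nu_j}\sum_l|b_l|\ \ge\ c\,2^{-j}-C\rho^{n_j}.$$
By (5), $\|H''\|_1\ge e^{-V}\|NH\|_1$. Finally, $n_j\ge6^{j-1}$ implies $\rho^{n_j/2}=o(2^{-j})$. Together with (13), this proves both lower bounds. ∎

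**Remark (examples with breaks).** Add to $\psi$ the periodic function equal to $x$ on $[0,1)$. Then $\log f'$ changes by $\rho$ on one branch and by $\rho-1$ on the other, in the coordinate $x$, so $f$ has two genuine breaks. On each base $J$, the function $v_q$ changes only by a constant, so the same lower bounds hold.

**Remark (the gap in [BCD]).** The second-derivative bound there rests on Remark 5.4, which estimates a quantity $U_n$ by analogy with an earlier proposition. The application in Proposition 6.1 needs an absolute value inside the outer integral of $U_n$. The integrand contains the unaveraged value $f''(x_i)$, so the cancellation of fine scales used in Step 3 above is not available.

## 5. Proof of Corollary 3

We apply Doeblin's contraction argument to the vector $\mathbf s_n=(s_{n,\beta})_\beta$. Its entries sum to $\int g=0$.

Take the floors of the level $n+K$ tower with letter $\gamma$ that lie in $I^n_\beta$. Let $E_{\gamma\beta}\subset[0,1]$ be their union, after rescaling $I^n_\beta$ to $[0,1]$. By (P) it consists of at most $2^K$ intervals. By (2) and (5), the integral of $NH-NF$ over any interval is $O(\varepsilon_n)$. Hence, by (4),
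$$s_{n+K,\gamma}=\sum_\beta\int_{E_{\gamma\beta}}NH_{n,\beta}=\sum_\beta\int_{E_{\gamma\beta}}NF_{n,\beta}+O(\varepsilon_n).$$

By (6), $NM_t=t\,w_t$, where $w_t=\int_0^1M_{ut}'\,du$. This is a probability density on $[0,1]$, and $w_t\ge e^{-V}$ for $|t|\le V$. Therefore
$$\mathbf s_{n+K}=P\,\mathbf s_n+O(\varepsilon_n),\qquad P_{\gamma\beta}=\int_{E_{\gamma\beta}}w_{s_{n,\beta}},$$
and $P$ is a nonnegative matrix with column sums one.

The interval $I^n$ contains at most $d2^K$ floors of level $n+K$. Let $\gamma_0$ be the letter of a longest one. Since $f_n'\asymp1$, every floor of that tower inside $I^n$ has length at least $c|I^n|$. By (P), there is then a constant $c_0\in(0,1)$, independent of $n$, with $P_{\gamma_0\beta}\ge c_0$ for all $\beta$.

Subtract $c_0$ from each entry of row $\gamma_0$. This leaves a nonnegative matrix with column sums $1-c_0$. It does not change $P\mathbf s_n$, because the entries of $\mathbf s_n$ sum to zero. Thus
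$$|\mathbf s_{n+K}|_1\le(1-c_0)\,|\mathbf s_n|_1+C\varepsilon_n.$$
Put $\kappa=(1-c_0)^{1/K}$. Iterating, and using $|\mathbf s_n|_1\le V$ and $\varepsilon_0\ge1$ for the initial term, gives $|\mathbf s_n|_1\le C\hat\varepsilon_n$.

The sequence $\hat\varepsilon$ is the convolution of $\varepsilon$ with a geometric sequence, so it lies in $\ell^2$. Since $\|M_s-\mathrm{id}\|_{C^2}\le C|s|$ and $\varepsilon_n\le\hat\varepsilon_n$, the corollary follows from Theorem 1. ∎
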